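\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sY}{\mathsf Y}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
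\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A Pinching Theorem for Symplectic Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D35, 53C10, 53C26, 53D40}

\begin{abstract}
We show that a closed manifold with a symplectic pencil of rank at least five, whose pointwise linear type stays close to a generic model, is diffeomorphic to a torus. The pencil deforms, in fixed cohomology classes, to a constant one. The same holds in rank four in large dimensions, and there is a similar theorem for Clifford structures of rank at least four. The pinching constant depends only on the model: no bound on derivatives, curvature or diameter is assumed. We also construct non-K\"ahler closed manifolds with Clifford pencils of every rank, and verify the non-degenerate Arnold conjecture in rank two for very general pencils on K3 surfaces and their Hilbert schemes.
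\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We prove a rigidity theorem for closed manifolds with a symplectic pencil, i.e., a linear space of two-forms all of whose non-zero elements are symplectic. These manifolds are the targets in the Arnold conjecture with multi-dimensional time, and the rank $r$ of the pencil is the dimension of the time. Unlike a single symplectic form, a pencil has pointwise algebraic invariants. Roughly speaking, we show that when $r>3$ and these invariants stay close to a generic value, the manifold is a torus and the pencil is a deformation of a linear one. The hypothesis is purely pointwise, and its threshold does not depend on the manifold.

The Arnold conjecture of this type was proved for flat targets by Hohloch, Noetzel and Salamon, \cite{HNS,Sa}, and by Ginzburg and Hein, \cite{GH1,GH2}, extending the theorem of Conley and Zehnder, \cite{CZ}. See \cite{AB,AF,Wa} for later work and for the difficulties caused by curvature. Ginzburg and Hein remark that closed targets seem very scarce and that they know of no non-flat one for $r>3$. Our results give a reason for this scarcity and also show its limits. The closest classification result concerns $r=3$ in dimension four, where Donaldson, \cite{Do}, conjectured that every pencil deforms to a hyperk\"ahler one. This problem was studied by Fine and Yao, \cite{FY}, and a proof is given in the preprint \cite{OA}. Our theorem is a counterpart of that statement in higher ranks and dimensions. There the unrestricted version is false, and some condition such as pinching is needed.

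Local flatness of forms of exactly constant linear type is a classical question about $G$-structures; see, e.g., \cite{LIL}. The difficulty here is that a $C^0$-small defect controls no derivative and singles out no length scale. We deform the forms by a flow modeled on those in \cite{BX,FY}. The defect then satisfies a non-diagonal parabolic system, for which the maximum principle is not available. In contrast with the small-data theory of \cite{KL}, there is also no fixed background geometry. Instead, we test the system against solutions of the backward heat equation and bound the total error, over all scales, by their Fisher information. Thus the flow exists for all time, and Gromov's theorem on almost flat manifolds, \cite{Gr}, applies in the end.

\section{Pinching Theorem for Symplectic Pencils}
\label{sec:main}

\subsection{Symplectic Pencils and Pinching}
All manifolds are connected and all forms are smooth. Let $V$ be a real vector space of dimension $N$. Two-forms $\omega_1,\ldots,\omega_r$ on $V$, or closed two-forms on a manifold, generate a \emph{symplectic pencil} of rank $r$ if all their non-trivial linear combinations with constant coefficients are non-degenerate. This is an open condition. For $r\geq 4$ it forces $N$ to be divisible by $8$; see \cite{GH2}. The pencil is \emph{Clifford} if $\omega_l=\langle J_l\,\cdot,\cdot\rangle$ for anti-commuting orthogonal (almost) complex structures $J_l$.

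It is convenient to work with arbitrary tuples of forms. Set $F=(\bigwedge^2V^*)^\kappa$. Fix a norm on $F$ and a \emph{model} $\Omega^0=(\omega^0_1,\ldots,\omega^0_\kappa)\in F$ with $\omega_1^0$ non-degenerate. A $\kappa$-tuple $\Omega$ of two-forms on an $N$-manifold $W$ is \emph{$\epsilon$-pinched} to $\Omega^0$ if for every $x\in W$ there is a linear isomorphism $u\colon V\to T_xW$ with
$$
|u^*\Omega_x-\Omega^0|<\epsilon .
$$
This condition is invariant under diffeomorphisms and under rescaling of $\Omega$ by positive constants.

\subsection{Main Results}

\begin{Theorem}
\label{thm:generic}
Assume that $r\geq 5$, or that $r=4$ and $N\geq 88$. Among the $r$-tuples generating symplectic pencils on $V$, there is an open and dense set of models $\Omega^0$ with the following property. There exists $\epsilon>0$, depending only on $\Omega^0$, such that every closed manifold carrying closed forms $\epsilon$-pinched to $\Omega^0$ is diffeomorphic to $\T^N$. Moreover, these forms are connected to constant ones through symplectic pencils with fixed cohomology classes.
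\end{Theorem}

In particular, by Moser's theorem, every symplectic form in such a pencil is symplectomorphic to a linear one.

Clifford pencils are not generic, and the conclusion can fail for them; see Example \ref{ex:nil}. It is restored when we also take into account the forms $\omega_{ij}=\langle J_iJ_j\,\cdot,\cdot\rangle$. These occur in the identity
\begin{equation}
\label{eq:energy}
\Big|\sum_l J_lX_l\Big|^2=\sum_l|X_l|^2+2\sum_{i<j}\omega_{ij}(X_i,X_j),
\end{equation}
and their closedness underlies the energy estimates of hyperk\"ahler Floer theory.

\begin{Theorem}
\label{thm:Clifford}
Let $\Omega^0$ consist of the forms $\omega_l$ and $\omega_{ij}$, $i<j$, of a Clifford pencil of rank $r\geq 4$ on $V$. There exists $\epsilon>0$ such that every closed manifold carrying closed forms $\epsilon$-pinched to $\Omega^0$ admits a flat metric. Moreover, these forms are connected to parallel ones through closed forms with fixed cohomology classes, the first $r$ of which always generate a symplectic pencil.
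\end{Theorem}

The restriction on the rank in Theorem \ref{thm:Clifford} is sharp: for $r=2$ and $r=3$, a K3 surface satisfies the hypothesis for every $\epsilon>0$.

Both theorems follow from a single criterion. For $A\in\gl(V)$ and a two-form $\omega$, put $A\cdot\omega=\omega(A\,\cdot,\cdot)+\omega(\cdot,A\,\cdot)$. Let $G\subset\GL(V)$ be the stabilizer of $\Omega^0$ and let $\fg$ be its Lie algebra. We call $\Omega^0$ \emph{rigid} if the following conditions hold for some $G$-invariant inner product on $V$:
\begin{itemize}
\item[(R1)] $\GL(V)$ acts properly on an invariant neighborhood of $\Omega^0$ in $F$.
\item[(R2)] If $\xi\in V^*\otimes\so(V)$ and all the three-forms $\Alt(\xi\cdot\omega^0_a)$ vanish, then $\xi\in V^*\otimes\fg$.
\item[(R3)] No non-zero element of $\bigwedge^2V^*\otimes\fg$ satisfies the first Bianchi identity.
\item[(R4)] Writing $\omega^0_a=\langle A_a\,\cdot,\cdot\rangle$, we have $\tr(A_aA)=0$ for all $a$ and all $A\in\fg$.
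\end{itemize}
The last two conditions are vacuous when $G$ is finite.

\begin{Theorem}
\label{thm:main}
Let $\Omega^0$ be rigid. For every $\epsilon'>0$ there exists $\epsilon>0$ with the following property. Let $W$ be any closed manifold with a closed tuple $\Omega$ which is $\epsilon$-pinched to $\Omega^0$. Then $W$ admits a flat metric, and $\Omega$ is connected to a parallel tuple through cohomologous, closed, $\epsilon'$-pinched tuples.
\end{Theorem}

We deduce Theorems \ref{thm:generic} and \ref{thm:Clifford} from this result in Section \ref{sec:rigid}, and prove it in Section \ref{sec:proof}.

\subsection{Arnold Conjecture}
The targets obtained after the deformation are precisely of the kind treated in \cite{GH2}: quotients of $V$ by groups preserving a pencil and an inner product. In rank two there are curved targets, and for some of them the Arnold conjecture follows from a simple degree argument.

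Let $(W,J_1,J_2,J_3)$ be a closed hyperk\"ahler manifold, equipped with the pencil generated by $\omega_1$ and $\omega_2$. Let $v_1,v_2$ be a divergence-free frame on $\T^2$ and let $H\colon\T^2\times W\to\R$ be smooth. The critical points of the possibly multivalued action functional from \cite{GH2} are the null-homotopic solutions $f\colon \T^2\to W$ of
\begin{equation}
\label{eq:crit}
J_1\partial_{v_1}f+J_2\partial_{v_2}f=\nabla H(f).
\end{equation}
The Hamiltonian is \emph{non-degenerate} if the linearized equation has trivial kernel at each of them.

\begin{Proposition}
\label{prop:Arnold}
Assume that $W$ has no non-constant $J_3$-holomorphic spheres. Then, for every non-degenerate $H$, equation \eqref{eq:crit} has at least $|\chi(W)|$ null-homotopic solutions.
\end{Proposition}

The assumption holds for all but countably many choices of $J_3$ in the twistor sphere, since the periods of a holomorphic sphere determine the complex structure. For K3 surfaces and for deformations of their Hilbert schemes of points, the odd Betti numbers vanish, \cite{Go}. The bound is then the sum of the rational Betti numbers, as the conjecture predicts.

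\begin{proof}
Equation \eqref{eq:crit} is the Cauchy--Riemann equation
$\partial_{v_1}f-J_3\partial_{v_2}f=-J_1\nabla H(f)$. It has index zero on null-homotopic maps. Let $\nu$ be the area form with $\nu(v_1,v_2)=1$. By \eqref{eq:energy} and since $\int f^*\omega_3=0$, every null-homotopic solution satisfies
$$
\int\big(|\partial_{v_1}f|^2+|\partial_{v_2}f|^2\big)\,\nu=\int|\nabla H(f)|^2\,\nu .
$$
No spheres can bubble off, so the solutions for $sH$, $0\leq s\leq 1$, form a compact set by Gromov compactness. Hence the signed count of solutions is independent of $s$. For $s=0$ the solutions are the constant maps. They form a Morse--Bott family with obstruction bundle $TW$, and so the count is $\pm\chi(W)$; cf.\ \cite[Section 7.2]{MS}. For $s=1$ each solution contributes $\pm 1$.
\end{proof}

\begin{Remark}
We do not prove the Arnold conjecture for a pinched pencil before the deformation, and we make no claim about curved targets with three-dimensional time. The bound $N\geq 88$ in Theorem \ref{thm:generic} comes from the particular example used to verify (R2) and is unlikely to be optimal.
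\end{Remark}

\section{Rigidity and the Clifford Condition}
\label{sec:rigid}

\subsection{Clifford Pencils}
We need the pointwise form of a lemma of Hitchin, \cite[Lemma 6.8]{Hi}.

\begin{Lemma}
\label{lemma:Hitchin}
Let $\omega_1,\omega_2,\omega_3$ be a hyperk\"ahler triple on $V$ and let $\xi\in V^*\otimes\so(V)$. If $\Alt(\xi\cdot\omega_l)=0$ for all $l$, then $\xi\cdot\omega_l=0$ for all $l$.
\end{Lemma}

\begin{proof}
Choose a coframe near $0\in V$ whose Levi-Civita connection form at $0$ is $\xi$, and extend the $\omega_l$ with constant coefficients in this coframe. Then $d\omega_l=0$ at $0$. The form $\omega_2+i\omega_3$ is non-degenerate of pure type for $J_1$, so the Nijenhuis tensor of $J_1$ vanishes at $0$. Together with $d\omega_1=0$, this shows that the covariant derivative of $\omega_1$ vanishes at $0$. The same applies to $\omega_2$ and $\omega_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Clifford}]
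It suffices to show that the model is rigid. Viewing two-forms as maps $V\to V^*$, we recover the inner product as $\omega_1\omega_2^{-1}\omega_{12}$. The symmetric part of this expression is an equivariant map from an invariant neighborhood of the model to the space of inner products. The action on the latter space is proper, and (R1) follows. We also see that $\fg$ consists of the skew operators commuting with all $J_l$.

Condition (R2) follows from Lemma \ref{lemma:Hitchin}, applied to the triples $(\omega_i,\omega_j,\omega_{ij})$. Each operator $J_l$ or $J_iJ_j$ anti-commutes with one of the generators, which gives (R4).

For (R3), let $R\in\bigwedge^2V^*\otimes\fg$ satisfy the Bianchi identity. It then has all the symmetries of a Riemannian curvature tensor. Let $V_\pm$ be the eigenspaces of the symmetric involution $J_1J_2J_3$. They are preserved by $\fg$ and interchanged by $J_4$. By the pair symmetry, $R(V_+,V_-)=0$. If $X,Y\in V_\pm$, the Bianchi identity now shows that $R(X,Y)$ vanishes on $V_\mp$. Since $R(X,Y)$ commutes with $J_4$, it is zero.
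\end{proof}

\begin{Example}[Non-K\"ahler Clifford manifolds of every rank]
\label{ex:nil}
Let $S$ be a Euclidean space with anti-commuting orthogonal complex structures $J_1,\ldots,J_r$. On $U=\R^2\oplus\R^2\oplus\R$ consider the quadratic form $q(x,y,z)=2\langle x,y\rangle+z^2$. The forms $\omega_l=\langle J_l\,\cdot,\cdot\rangle\otimes q$ generate a Clifford pencil on $V=S\otimes U$, as one sees by diagonalizing $q$. Let $g_0$ be an inner product compatible with it.

Denote by $I$ the rotation of $\R^2$ by a right angle. The maps $A^s(x,y,z)=(x,y+sIx,z)$ preserve $q$, and hence act on $V$ preserving all $\omega_l$. Take a lattice $\Lambda\subset S$ and a linear function $n\colon S\to\R$ with $n(\Lambda)=\Z$. Let $\Gamma$ be generated by the translations of $(x,y)\in S^4$ by $\Lambda^4$ and by the maps
$$
(x,y,z)\mapsto\big(x,\,y+n(\lambda)Ix,\,z+\lambda\big),\qquad\lambda\in\Lambda .
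$$
The forms $\omega_l$ and the metric $(A^{-n(z)})^*g_0$ descend to $W=V/\Gamma$ and give a Clifford symplectic pencil of rank $r$.

The manifold $W$ is a closed nilmanifold with non-abelian fundamental group. It therefore admits no flat Riemannian metric and, by \cite{BG}, no K\"ahler metric. Thus the assertion made in passing in \cite{GH2}, that Clifford manifolds are hyperk\"ahler, requires $\omega_{12}$ to be closed.
\end{Example}

\subsection{Generic Pencils}
We now prove Theorem \ref{thm:generic}. We may assume that $8$ divides $N$. Consider two Zariski open conditions on an $r$-tuple of two-forms:
\begin{itemize}
\item[(a)] $\omega_1$ is non-degenerate and the operators $\omega_1^{-1}\omega_l$ generate the algebra $\End(V)$.
\item[(b)] The only linear map $\tau\colon\bigwedge^2V\to V$ such that
\begin{equation}
\label{eq:tau}
\omega_l(\tau(X,Y),Z)+\omega_l(\tau(Y,Z),X)+\omega_l(\tau(Z,X),Y)=0
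\end{equation}
for all $l$ and all $X,Y,Z$ is $\tau=0$.
\end{itemize}

Under (a), the stabilizer is $\{\pm1\}$ and the action is proper. Indeed, suppose that $\Omega_\nu$ and $g_\nu\Omega_\nu$ converge within the set defined by (a). The Pfaffian of $\omega_1$ bounds $|\det g_\nu|$ from above and below. Using a basis of $\End(V)$ made of words in the operators $\omega_1^{-1}\omega_l$, we see that conjugation by $g_\nu$ is bounded. Hence the sequence $g_\nu$ is precompact.

The formula $\tau(X,Y)=\xi_XY-\xi_YX$ identifies $V^*\otimes\so(V)$ with the space of all $\tau$. It turns $\Alt(\xi\cdot\omega_l)=0$ into \eqref{eq:tau}. Thus (a) and (b) together imply rigidity.

For small $\epsilon'$, the parallel tuple given by Theorem \ref{thm:main} still satisfies (a). The holonomy of the flat metric then lies in $\{\pm1\}$. An affine map with linear part $-1$ has a fixed point, so the holonomy is trivial and $W$ is a torus.

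It remains to give one example satisfying (a) and one satisfying (b). These examples need not generate symplectic pencils.

For (a), split $V$ into $N/2\geq4$ symplectic planes for $\omega_1$, and let $\omega_1^{-1}\omega_2$ act on them by distinct scalars. The algebra then contains the projections to the planes. The blocks of $\omega_1^{-1}\omega_3$ above the diagonal are arbitrary, and those below are their symplectic adjoints. Take the blocks $(1,j)$ to be the identity, and take the blocks $(2,3)$ and $(2,4)$ to generate $\End(\R^2)$. Then the algebra is $\End(V)$.

For (b), write $V=V_1\oplus\cdots\oplus V_p$, where $V_i=\HH$ and $p=N/4$ is even. Let $\sigma_1,\sigma_2,\sigma_3$ be the hyperk\"ahler triple on $\HH$ defined by left multiplication. Its stabilizer $\fh\subset\gl(\HH)$ consists of the right multiplications by imaginary quaternions. Set
$$
\omega_l=\bigoplus_i c_{il}\,\sigma_l,\qquad l=1,2,3,
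$$
with generic constants $c_{il}$. We first examine \eqref{eq:tau} for these three forms.

\emph{Three different summands.} For $X\in V_i$, $Y\in V_j$, $Z\in V_k$, we obtain a square linear system for the component $V_i\otimes V_j\to V_k$ of $\tau$ and its two cyclic analogs. It is invertible when the corresponding $3\times3$ matrix of constants is the identity, and hence generically. Therefore
$$
\tau(X,Y)=M^j_XY-M^i_YX\qquad\text{for }X\in V_i,\ Y\in V_j,\ i\neq j,
$$
where $M^j_X\in\gl(V_j)$ depends linearly on $X$.

\emph{Two summands.} Let $\tau^{ik}\colon\bigwedge^2V_i\to V_k$ be the corresponding component of $\tau$. For $X,Y\in V_i$ and $Z\in V_k$ with $k\neq i$, we have
\begin{equation}
\label{eq:two}
c_{kl}\,\sigma_l(\tau^{ik}(X,Y),Z)+c_{il}\,(M^i_Z\cdot\sigma_l)(X,Y)=0 .
\end{equation}
Thus $\tau^{ik}=0$ if and only if $M^i_Z\in\fh$ for all $Z\in V_k$.

\emph{One summand.} By Lemma \ref{lemma:Hitchin}, $\tau^{ii}(X,Y)=\xi_XY-\xi_YX$ for some $\xi\in V_i^*\otimes\fh$.

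\subsubsection{The case $r\geq5$}
Let $\omega_4=\bigoplus_i d_ic_{i1}\sigma_1$ with distinct $d_i$. Comparing \eqref{eq:two} for $\omega_1$ with its analog for $\omega_4$ gives $\tau^{ik}=0$ for $i\neq k$. Hence $\tau(X,Y)=\xi_XY-\xi_YX$ on all of $V$, where $\xi$ takes values in $\fh^p$.

Group the summands into pairs $(V',V'')$. Let $\omega_5$ couple only the two members of each pair, by $\omega_5(X,Y)=\langle\bar X,Y\rangle$ for $X\in V'$ and $Y\in V''$. Identify $V'$ with $V''$ by quaternionic conjugation. Then
$$
(\xi_Z\cdot\omega_5)(X,Y)=\langle\zeta_ZX,Y\rangle,\qquad \zeta=\xi'-\xi'',
$$
where $\xi'$ and $\xi''$ are the components of $\xi$ on this pair. They take values in the two different simple factors of $\so(4)$, so $\zeta$ determines both.

Equation \eqref{eq:tau} for $\omega_5$ gives $\zeta_Z=0$ when $Z$ lies in a summand outside the pair. It gives $\zeta_ZX=\zeta_XZ$ when $X$ and $Z$ lie in the same member of the pair. A trilinear form which is symmetric in its first two arguments and skew in its last two is zero. Thus $\zeta=0$, and so $\tau=0$. Any further forms can be chosen arbitrarily.

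\subsubsection{The case $r=4$}
Label the summands by the vertices of the generalized Petersen graph. This graph has vertices $u_s,w_s$, where $s\in\Z/(p/2)$, and edges $u_su_{s+1}$, $u_sw_s$ and $w_sw_{s+2}$. Since $p/2\geq11$, it is trivalent and has no cycles of length three or four. When a vertex $k$ and its neighbors are deleted, the remaining graph $\mathcal G_k$ is connected and contains two disjoint pentagons.

Let $\omega_4$ be a sum of generic pairings $V_i\times V_j\to\R$ over the edges. Suppose that operators $M^i\in\gl(V_i)$, $i\in\mathcal G_k$, infinitesimally preserve all the pairings in $\mathcal G_k$. Then they vanish. Indeed, they are determined by any one of them, and the two odd cycles force that one to preserve two generic bilinear forms.

For $X\in V_i$, $Y\in V_j$, $Z\in V_k$ in different summands, \eqref{eq:tau} reads
\begin{equation}
\label{eq:three}
\sum_{\mathrm{cyclic}}\big(\omega_4(M^i_ZX,Y)+\omega_4(X,M^j_ZY)\big)=0 .
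\end{equation}
If $ij$ is an edge of $\mathcal G_k$, only the displayed term survives. Hence $M^i_Z=0$, and so $\tau^{ik}=0$, whenever $i$ and $k$ are at distance at least two.

Now let $i,j,k$ be a path. Equation \eqref{eq:tau} with $X,Y\in V_i$ and $Z\in V_k$ reduces to $\omega_4(\tau^{ij}(X,Y),Z)=0$. Thus $\tau^{ij}=0$ for all $i\neq j$, and all the operators $M$ lie in $\fh$.

Fix $j$. Identify each neighboring summand with $V_j$ by means of $\omega_4$ and the inner product. For a neighbor $k$, put $T_k(Z,X,Y)=\langle X,M^j_ZY\rangle$, where $Z$ is regarded as an element of $V_k$. This form is skew in $X$ and $Y$. For the path $i,j,k$, equation \eqref{eq:three} says that $T_k(Z,X,Y)=T_i(X,Z,Y)$. As there are three neighbors, each $T_k$ is symmetric in its first two arguments, and hence vanishes. So $M=0$.

Finally, \eqref{eq:tau} with $X,Y\in V_i$ and $Z$ in a neighboring summand gives $\tau^{ii}=0$. This proves (b) and completes the deduction of Theorem \ref{thm:generic}.

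\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Throughout this section, $\eta>0$ is a small number to be fixed later. The letter $C$ stands for constants depending only on the model and the inner product.

\subsection{The Defect}
Let $\NN\subset F$ be the orthogonal complement of the tangent space $\gl(V)\cdot\Omega^0$ to the orbit. Write $\gamma^\NN$ for the projection of $\gamma\in F$ to $\NN$. By (R1) and the slice theorem, the map $\GL(V)\times_G\NN\to F$, $[u,\delta]\mapsto u(\Omega^0+\delta)$, is an open embedding when restricted to small $\delta$.

Hence, for a sufficiently pinched tuple $\Omega$, the frames $u$ such that
$$
u^*\Omega=\Omega^0+\delta\quad\text{with $\delta\in\NN$ small}
$$
form a smooth $G$-structure on $W$. We call $\delta$ the \emph{defect}; it is a section of the bundle associated with $\NN$. An $\epsilon$-pinched tuple has $|\delta|\leq C\epsilon$. Let $g$ be the metric of the $G$-structure. Write its Levi-Civita connection as $\nabla+\xi$, where $\nabla$ is a $G$-connection and $\xi$ takes values in $\fg^\perp\subset\so(V)$.

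For $j\geq1$, denote by $\PP_j$ any universal finite sum of terms
$$
c(\delta)\big(\nabla^{i_1}\delta,\ldots,\nabla^{i_s}\delta\big),\qquad i_1,\ldots,i_s\geq1,\quad i_1+\cdots+i_s=j,
$$
where $c$ is a smooth $G$-equivariant function with values in multilinear maps. We write $\QQ_j$ if in each term either $s\geq2$ or $c(0)=0$. With $*$ denoting a universal contraction, we have
$$
\nabla\PP_j=\PP_{j+1},\qquad \nabla\QQ_j=\QQ_{j+1},\qquad \PP_i*\nabla^j\delta=\QQ_{i+j}\quad (j\geq 0).
$$

Let $\ZZ\subset V^*\otimes V^*\otimes\NN$ be the space of second derivatives $\partial^2\gamma^\NN$, where $\gamma$ ranges over closed tuples of two-forms on $V$ with homogeneous quadratic coefficients.

\begin{Lemma}
\label{lemma:structure}
Assume that $\Omega$ is closed and $\delta$ is small. Then $\xi=\PP_1$, and the curvatures of $\nabla$ and $g$ are of the form $\PP_2$. Moreover, the component of $\nabla^2\delta$ orthogonal to $\ZZ$ is of the form $\QQ_2$.
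\end{Lemma}

\begin{proof}
Closedness means that $\Alt\big(\nabla\delta-\xi\cdot(\Omega^0+\delta)\big)=0$. By (R2), the map $\xi\mapsto\Alt(\xi\cdot(\Omega^0+\delta))$ is injective on $V^*\otimes\fg^\perp$ for small $\delta$. Thus $\xi$ and the torsion $T$ of $\nabla$ are of the form $\PP_1$.

The curvature $R$ of $\nabla$ takes values in $\fg$. The first Bianchi identity expresses its cyclic sum through $\nabla T$ and $T*T$. By (R3), $R=\PP_2$. The curvature of $g$ differs from $R$ by terms $\nabla\xi$ and $\xi*\xi$.

For the last assertion, fix a point and use $\nabla$-normal coordinates $x\in V$ and a radially parallel frame. The coframe is $(1+E_1+E_2+\cdots)\,dx$, with $E_i$ homogeneous of degree $i$ in $x$. Here $E_1$ is linear in $T$, while $E_2$ is a sum of terms $R$, $\nabla T$ and $T*T$. In this frame, the Taylor coefficients of $\delta$ are its symmetrized covariant derivatives. Thus the quadratic part of the Taylor expansion of $\Omega$ is
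$$
\tfrac12\nabla^2\delta(x,x)+E_2\cdot\Omega^0+\QQ_2(x,x).
$$
This part is closed, and its second term has zero projection to $\NN$. Hence the symmetric part of $\nabla^2\delta$ lies in $\ZZ$ up to $\QQ_2$. Its skew part is $R*\delta+T*\nabla\delta=\QQ_2$.
\end{proof}

\subsection{The Flow}
The next lemma says that, up to Lie derivatives, the heat equation for closed forms on $V$ can be written in terms of the defect alone.

\begin{Lemma}
\label{lemma:linear}
There are $G$-equivariant linear maps
$$
\sB\colon V^*\otimes\NN\to(V^*)^\kappa,\qquad \sY\colon V^*\otimes F\to V,\qquad \ell\colon F\to\R^\kappa
$$
such that the first component of $\sB$ is zero and every closed tuple $\gamma$ of two-forms on $V$ satisfies
\begin{equation}
\label{eq:linear}
\sB(\partial\gamma^\NN)+i_{\sY(\partial\gamma)}\Omega^0=-d^*\gamma+d\,\ell(\gamma).
\end{equation}
\end{Lemma}

\begin{proof}
Put $\ell=0$ on $\NN$ and $\ell(A\cdot\Omega^0)_a=\tr(A_aA)$. This is well defined by (R4). For a vector field $X$ we have $\ell(L_X\Omega^0)=-d^*i_X\Omega^0$. Hence, for $\gamma=L_X\Omega^0=d\,i_X\Omega^0$, the right hand side of \eqref{eq:linear} equals $i_{\Delta X}\Omega^0$, where $\Delta=\sum\partial_i^2$.

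In general, the right hand side is a linear function of $\partial\gamma$. Define $\sY$ by requiring its first component to be $i_\sY\omega^0_1$. The expression
\begin{equation}
\label{eq:remainder}
-d^*\gamma+d\,\ell(\gamma)-i_{\sY(\partial\gamma)}\Omega^0
\end{equation}
then has zero first component and vanishes when $\gamma=L_X\Omega^0$.

Suppose that $\gamma$ is closed, has linear coefficients and satisfies $\gamma^\NN=0$. Then $\gamma(x)=A(x)\cdot\Omega^0$ for some $A\in V^*\otimes\gl(V)$. Write $A=\partial X+\xi$, where $X$ is a quadratic vector field and $\xi\in V^*\otimes\so(V)$. Since $\gamma$ is closed, (R2) gives $\xi\cdot\Omega^0=0$, i.e., $\gamma=L_X\Omega^0$.

Thus, for closed $\gamma$, the value of \eqref{eq:remainder} at a point depends only on $\partial\gamma^\NN$ there. This defines $\sB$ on a $G$-invariant subspace of $V^*\otimes\NN$. Extend it by zero on the orthogonal complement.
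\end{proof}

Applying $d$ to \eqref{eq:linear} and projecting to $\NN$, we obtain
\begin{equation}
\label{eq:heat}
\big(d\,\sB(\partial\gamma^\NN)\big)^\NN=\Delta\gamma^\NN\quad\text{for closed }\gamma .
\end{equation}

Consider now the evolution equation
\begin{equation}
\label{eq:flow}
\partial_t\Omega=d\,\sB(\nabla\delta),
\end{equation}
where the $G$-structure, $\nabla$ and $\delta$ are those of $\Omega(t)$. It preserves closedness and the cohomology classes. It is invariant under diffeomorphisms and under the rescaling $\Omega(t)\mapsto\lambda^{-1}\Omega(\lambda t)$. Moreover, $\omega_1$ does not change. Hence the volume form
$$
\mu=\omega_1^{N/2}
$$
is \emph{independent of time}. As a measure, $\mu=e^{h(\delta)}\vol_g$ for a smooth $G$-invariant function $h$.

\begin{Lemma}
\label{lemma:existence}
For closed initial data with sufficiently small defect, \eqref{eq:flow} has a smooth solution for a short time. This time is bounded from below in terms of a $C^6$-bound on the data and two-sided bounds on their metric, relative to a fixed background metric.
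\end{Lemma}

\begin{proof}
We use DeTurck's trick, as in \cite{BX}. Put $\tilde\Omega=\Omega(0)+d\alpha$, where $\alpha$ is a tuple of one-forms with $\alpha(0)=0$. Consider the quasi-linear second order system
$$
\partial_t\alpha=\sB(\tilde\nabla\tilde\delta)+i_Y\tilde\Omega-d\,\ell(d\alpha)-dd^*\alpha,
\qquad Y=\sY(\nabla d\alpha).
$$
The first term is computed from $\tilde\Omega$, while $Y$, $\ell$ and $d^*$ use the initial structure.

The principal symbol of the linearization at $\alpha=0$ depends only on the pointwise value of the initial defect, and does so continuously. When this value is zero, \eqref{eq:linear} shows that it is the symbol of $-d^*d-dd^*$. The system is therefore strongly parabolic for small defect, and standard theory applies; see \cite[Chap.\ 15]{Ta}.

We have $\partial_t\tilde\Omega=d\,\sB(\tilde\nabla\tilde\delta)+L_Y\tilde\Omega$. Pulling back by the flow of $-Y$ gives a solution of \eqref{eq:flow}.
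\end{proof}

Along a solution, move the frames $u(t)$ of the $G$-structure so that $A=u^{-1}\partial_tu$ is orthogonal to $\fg$ in $\gl(V)$. Denote by $D_t$ the time derivative of tensors in these frames. It is compatible with the metric.

\begin{Lemma}
\label{lemma:evolution}
Along \eqref{eq:flow}, we have $\partial_tg=\PP_2$ and
\begin{equation}
\label{eq:evolution}
D_t\nabla^j\delta=\tr\nabla^2(\nabla^j\delta)+\QQ_{j+2},\qquad j\geq0 .
\end{equation}
\end{Lemma}

\begin{proof}
Differentiating $u^*\Omega=\Omega^0+\delta$ gives
$$
u^*\partial_t\Omega=D_t\delta-A\cdot(\Omega^0+\delta).
$$
For small $\delta$ this equation determines $A$ and $D_t\delta\in\NN$ uniquely. The left hand side is of the form $\PP_2$, and so are $A$ and $\partial_tg$.

Projecting to $\NN$, we find $D_t\delta=L(\nabla^2\delta)+\QQ_2$. Here $L$ is the constant linear map given by the left hand side of \eqref{eq:heat}. By \eqref{eq:heat}, $L$ agrees with the trace on $\ZZ$. The last assertion of Lemma \ref{lemma:structure} now gives \eqref{eq:evolution} for $j=0$.

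In the moving frames, the variation of the Levi-Civita connection is linear in the covariant derivative of $A$. Hence the same is true of its $\fg$-part $\nabla$. For any tensor $S$, both $[D_t,\nabla]S$ and $[\tr\nabla^2,\nabla]S$ are thus of the form $\PP_1*\nabla^2S+\PP_2*\nabla S+\PP_3*S$. The general case follows by induction on $j$.
\end{proof}

\subsection{The A Priori Estimate}
Set $m=N+8$. The following proposition is the heart of the proof. The essential point is that its constant depends neither on $W$ nor on the length of the time interval.

\begin{Proposition}
\label{prop:estimate}
There is a constant $C_0$ such that the following holds for all sufficiently small $\eta$. Assume that a closed solution of \eqref{eq:flow} on $[0,T]$ satisfies $|\delta(0)|\leq\eta^2$ and
\begin{equation}
\label{eq:bootstrap}
t^{j/2}|\nabla^j\delta|\leq\eta\qquad\text{for }0\leq j\leq m,\quad 0\leq t\leq T .
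\end{equation}
Then \eqref{eq:bootstrap} holds with $C_0\eta^2$ in place of $\eta$.
\end{Proposition}

\begin{proof}
Let $\dv_\mu$ be the divergence with respect to $\mu$, let $\Delta_\mu=\dv_\mu\nabla$, and let $\Ric_\mu=\Ric-\Hess h(\delta)$. By Lemmas \ref{lemma:structure} and \ref{lemma:evolution},
\begin{equation}
\label{eq:geometry}
|\mathrm{Rm}|+|\Ric_\mu|+|\partial_tg|\leq C\eta/t .
\end{equation}
Note also that $\dv_\mu X=\tr\nabla X+O(|\nabla\delta|\,|X|)$ for every vector field $X$.

\emph{Step 1: averages of the defect.} By \eqref{eq:evolution},
$$
\partial_t|\delta|^2=\Delta_\mu|\delta|^2-2|\nabla\delta|^2+c(\delta)(\nabla^2\delta)+O\big(|\delta|\,|\nabla\delta|^2\big),
$$
where $c$ vanishes to second order at $0$. Up to an error $O(|\delta|\,|\nabla\delta|^2)$, the third term is the divergence of a vector field $X=c(\delta)*\nabla\delta$. Hence, for small $\eta$,
\begin{equation}
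\label{eq:subsolution}
\partial_t|\delta|^2\leq\Delta_\mu|\delta|^2+\dv_\mu X-|\nabla\delta|^2,\qquad |X|\leq C\eta^2|\nabla\delta| .
\end{equation}

Fix $t\in(0,T]$ and a positive function $\varphi(t)$ with $\int\varphi(t)\,\mu=1$. Extend it to $s\in[0,t]$ by solving $\partial_s\varphi=-\Delta_\mu\varphi$ backward in time. Since $\mu$ is fixed, $\varphi(s)$ remains a probability density. Its Fisher information is
$$
I(s)=\int|\nabla\log\varphi|^2\varphi\,\mu .
$$
Bochner's formula gives the following identity, of a kind familiar from the theory of super Ricci flows (cf.\ \cite{MT}):
$$
I'(s)=\int\Big(2|\Hess\log\varphi|^2+(2\Ric_\mu-\partial_sg)(\nabla\log\varphi,\nabla\log\varphi)\Big)\varphi\,\mu .
$$
By \eqref{eq:geometry}, $I'\geq-C\eta I/s$. Taking $C\eta\leq1/2$, we obtain $I(s)\leq(t/s)^{1/2}I(t)$, and therefore
$$
\int_0^tI(s)\,ds\leq2t\,I(t).
$$
On the other hand, \eqref{eq:subsolution} and integration by parts yield
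$$
\frac{d}{ds}\int|\delta|^2\varphi\,\mu\leq\int\big(C\eta^2|\nabla\delta|\,|\nabla\varphi|-|\nabla\delta|^2\varphi\big)\,\mu\leq C\eta^4I(s).
$$
Since $|\delta(0)|\leq\eta^2$, we conclude that
\begin{equation}
\label{eq:average}
\int|\delta(t)|^2\varphi(t)\,\mu\leq C\eta^4\big(1+t\,I(t)\big).
\end{equation}

\emph{Step 2: averages of the derivatives.} By rescaling, it suffices to prove the proposition at $t=1$. Fix $x\in W$. Choose a smooth function $\rho$ which differs by at most $1$ from the $g(1)$-distance to $x$ and satisfies $|\nabla\rho|\leq2$. Let $\varphi$ be the multiple of $e^{-\rho}$ with $\int\varphi\,\mu=1$. From now on $\varphi$ is independent of time.

The metrics $g(s)$, $1/2\leq s\leq1$, are uniformly equivalent, so $|\nabla\varphi|\leq C\varphi$ on this interval. Put
$$
e_j(s)=\int|\nabla^j\delta(s)|^2\varphi\,\mu .
$$
Applying \eqref{eq:average} at time $1/2$ gives $e_0(1/2)\leq C\eta^4$. We claim that
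\begin{equation}
\label{eq:ej}
e_j'\leq-e_{j+1}+C(e_0+\cdots+e_j)\qquad\text{for }0\leq j\leq2m-1 .
\end{equation}

To see this, pair \eqref{eq:evolution} with $2\varphi\nabla^j\delta$ and integrate. The Laplacian contributes at most $-2e_{j+1}+C(e_je_{j+1})^{1/2}$. A term of $\QQ_{j+2}$ containing $\nabla^{j+2}\delta$ has a coefficient $O(\eta)$. After one integration by parts, it contributes at most $C\eta\,e_{j+1}+C(e_je_{j+1})^{1/2}$.

In every other term, all the factors have order at most $j+1$. Since $j+2\leq2m+1$, at most one of them has order greater than $m$. By \eqref{eq:bootstrap}, such a term is bounded by $C\sum_{i\leq j+1}|\nabla^i\delta|$. Young's inequality now gives \eqref{eq:ej}.

Set $b=1/(2m)$ and
$$
e(s)=\sum_{j=0}^{2m-1}b^j(s-1/2)^je_j(s).
$$
The terms arising from the derivatives of the weights are absorbed by the negative terms in \eqref{eq:ej}, because $jb^j\leq b^{j-1}$. Thus $e'\leq Ce$. Since $e(1/2)=e_0(1/2)$, we obtain
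\begin{equation}
\label{eq:L2}
e_j(1)\leq C\eta^4\qquad\text{for }j\leq2m-1 .
\end{equation}

\emph{Step 3: pointwise bounds.} Let $B$ be the unit ball of $g(1)$ centered at $x$. Under a lower Ricci bound, the local Sobolev and Morrey inequalities hold for the normalized measure on $B$, with constants independent of $\vol B$; see \cite{HK,SC}. Iterating them and using Kato's inequality, we have for every tensor $S$
$$
|S(x)|^2\leq\frac{C}{\vol B}\sum_{i\leq N+1}\int_B|\nabla^iS|^2\,\vol_g .
$$
Since $\Ric\geq-C\eta$ with $\eta$ small, the Bishop--Gromov inequality gives $\int e^{-\rho}\mu\leq C\vol B$. Hence $\varphi\geq(C\vol B)^{-1}$ on $B$. As $m+N+1\leq2m-1$, estimate \eqref{eq:L2} yields $|\nabla^j\delta(x,1)|\leq C\eta^2$ for all $j\leq m$.
\end{proof}

\subsection{Conclusion of the Proof}
Fix $\eta<\epsilon'/C$ so small that all of the above applies and $C_0\eta\leq1/2$. Choose $\epsilon$ so that $\epsilon$-pinched tuples have $|\delta|\leq\eta^2$.

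Start the flow at $\Omega$. For small $t$, \eqref{eq:bootstrap} holds with strict inequality. By Proposition \ref{prop:estimate} and continuity, it holds as long as the solution exists. On any interval $[t_0,t_1]$ with $t_0>0$, we may integrate the equations $\partial_tg=\PP_2$, $\partial_t\nabla=\PP_3$ and $\partial_t\Omega=\PP_2$. This gives two-sided bounds on $g$ and a $C^{m-2}$-bound on $\Omega$, relative to $g(t_0)$. By Lemma \ref{lemma:existence}, the solution can be continued to $t_1$ in steps of uniform length. It therefore exists for all time.

By \eqref{eq:geometry},
$$
g(t)\leq t^{a}g(1)\qquad\text{for }t\geq1,\quad\text{where }a=C\eta .
$$
We may assume that $\eta$ was chosen with $a<1/(N+1)$. The metrics $\hat g_t=g(t)/t$ have uniformly bounded curvature and first derivative of curvature, and their diameters tend to zero. By Gromov's theorem, \cite{Gr}, a closed manifold with $\operatorname{diam}^2\cdot\sup|\mathrm{Rm}|$ below a dimensional constant is finitely covered by a nilmanifold. This applies to $W$.

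We claim that this nilmanifold is a torus. In the universal cover, a $g(1)$-ball of radius $R=t^{(1-a)/2}$ lies in a $g(t)$-ball of radius $\sqrt t$. By volume comparison, its $\mu$-volume is at most
$$
Ct^{N/2}=CR^{N/(1-a)}.
$$
So $\pi_1(W)$ has polynomial growth of degree less than $N+1$. By the formula for the growth of nilpotent groups, \cite{Ba}, a lattice in a non-abelian simply connected nilpotent Lie group of dimension $N$ has growth of degree at least $N+1$. The claim follows. Fix a finite regular covering $W'\to W$ with $W'$ a torus.

Let $\theta_1,\ldots,\theta_N$ be a basis of the harmonic one-forms on $(W',\hat g_t)$, orthonormal for the $L^2$-product normalized by the volume. Pull these forms back by the exponential map to a ball of fixed radius in a tangent space. Interior elliptic estimates give $|\nabla\theta_i|\leq C\sup|\theta_i|$. Since the diameter tends to zero, it follows that the matrix $\langle\theta_i,\theta_j\rangle$ converges uniformly to the identity as $t\to\infty$.

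Thus, for large $t$, the closed forms $\theta_i$ constitute a coframe. The dual vector fields commute and identify $W'$ with a torus acting on itself by translations. The deck group acts orthogonally on the span of the $\theta_i$. Hence the flat metric $\sum\theta_i^2$ descends to $W$.

The coefficients of $\Omega(t)/t$ in this coframe have bounded gradients with respect to $\hat g_t$, so their oscillations tend to zero. Let $\bar\Omega$ be the average of $\Omega(t)$ over the translations. It is parallel and invariant under the deck group, and so descends to $W$. It is cohomologous to $\Omega(t)$ on $W'$, and therefore on $W$. Finally, $|\bar\Omega-\Omega(t)|_{g(t)}\to0$ uniformly.

For large $t$, the flow on $[0,t]$ followed by the straight segment from $\Omega(t)$ to $\bar\Omega$ is therefore a path of cohomologous, closed, $\epsilon'$-pinched tuples. This proves Theorem \ref{thm:main}. \qed

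\end{document}
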